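\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sima}{\overset{\scriptscriptstyle\rm A}{\sim}}
\newcommand{\simt}{\overset{\scriptscriptstyle\rm T}{\sim}}
\newcommand{\pprec}{\prec\prec}

\begin{document}

\title{The Entropy Principle without Lipschitz Pressure\\ and without the Zeroth Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason derived the existence of entropy and absolute temperature from fifteen axioms about adiabatic accessibility. It has remained open whether two technical assumptions, the Lipschitz continuity of the pressure and the universal temperature range, can be eliminated. We show that both can, and that the existence of entropy does not require the zeroth law either. Given the remaining axioms, the entropy principle holds if and only if the pressure is single valued on a dense set of states. When it is single valued everywhere, the zeroth law is equivalent to the differentiability of the entropy.
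\end{abstract}

\section{Introduction}

Lieb and Yngvason \cite{LY99} (see also \cite{LY02,Y22}) built equilibrium thermodynamics on the relation of {\it adiabatic accessibility}. Six elementary axioms reduce the existence of an additive entropy to the {\it comparison hypothesis}: of two states with the same matter content, at least one is accessible from the other. Much of their work is a proof of this hypothesis from further axioms about convexity, pressure and thermal contact. Three of the assumptions concern us here.

The first is the local Lipschitz continuity of the pressure $P$. It guarantees that the equation $dU=-P\cdot dV$ for the adiabats has unique solutions, and it is used again to prove that entropy is differentiable. In \cite[Section III]{LY99} it is remarked that some continuity appears necessary, but that the assumption could be given up if these two facts were secured by other means. The second is the axiom that all systems have the same range of temperatures. Yngvason \cite[Section 4]{Y22} raises the possibility of eliminating it. The third is the zeroth law, by which the entropy scales of different systems are matched. To our knowledge none of the three has been removed from the theory.

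Here we remove the first two altogether, and the third from the proof of the entropy principle. What replaces them is both necessary and sufficient: the pressure must be single valued on a dense set of states. We do not solve a differential equation. Instead we consider all additive functions that cannot decrease in an adiabatic process confined to a compact set of states. These {\it monotones} determine the relation, and they are concave. Where the pressure is single valued their gradients are parallel, and this forces them to have the same level surfaces. The Lipschitz property that is really needed is thus that of concave functions, which is automatic.

The description of an additive preorder by a family of monotones goes back, in thermodynamics, to Giles \cite{G}; see \cite{DMO,F} for other settings. Feinberg and Lavine \cite{FL83,FL26} obtain entropy functions from the Hahn--Banach theorem and show that their uniqueness requires a supply of reversible processes. In our case that supply is what has to be proved. The sublinear functional that we use is the upper entropy of \cite{LY14}. The passage from parallel gradients to equal level surfaces has a precedent in Mas-Colell's work on recovering preferences from demand \cite{MC}. The zeroth law has been argued to be redundant in other formulations of thermodynamics \cite{B,KR}. In the present one it is not a consequence of the other axioms, but entropy exists without it.

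{\it Comment:} A pressure that is not single valued has a simple meaning. A piston with dry friction needs a higher pressure for compression than it returns on expansion, however slowly it moves. Our condition says that no open set of states behaves in this way.

Section 2 sets up the monotones. Section 3 gives an exact criterion for the entropy principle that uses only the general axioms and convexity. Section 4 treats a single simple system. Section 5 contains the main result, Theorem \ref{main}, and Section 6 deals with temperature. Examples in Section 7 show that the discarded assumptions can fail while the others hold. The additive entropy constants for mixing and chemical reactions are not considered.

\section{Basic Definitions and Monotones}

A {\it simple system} is a nonempty open convex set $\Gamma\subset\R^{1+n}$, $n\geq1$. Its points $X=(U,V)$ consist of an energy and $n$ work coordinates. Different systems are regarded as disjoint. A general state, composed of amounts $t_i>0$ of states $X_i$ of simple systems, is written as a finitely supported measure
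\[
\mu=t_1[X_1]+\dots+t_k[X_k].
\]
The brackets distinguish this formal sum from a sum in $\R^{1+n}$. The {\it content} of $\mu$ is the list of the masses that it gives to the simple systems.

We write $\mu\prec\nu$ if $\nu$ is adiabatically accessible from $\mu$. If also $\nu\prec\mu$ we write $\mu\sima\nu$, and otherwise $\mu\pprec\nu$. The following axioms of \cite{LY99} are assumed throughout. Their axiom A5, on splitting and recombination, is built into the notation.
\begin{itemize}\it
\item (A1), (A2) The relation $\prec$ is reflexive and transitive.
\item (A3), (A4) If $\mu\prec\nu$ and $\mu'\prec\nu'$, then $\mu+\mu'\prec\nu+\nu'$ and $t\mu\prec t\nu$ for $t>0$.
\item (A6) If $\mu+\eps\mu'\prec\nu+\eps\nu'$ for a sequence $\eps\downarrow0$, then $\mu\prec\nu$.
\item (A7) $(1-t)[X]+t[Y]\prec[(1-t)X+tY]$ for $X,Y\in\Gamma$ and $0<t<1$.
\end{itemize}
The {\it comparison hypothesis} (CH) says that any two states of equal content are comparable. The {\it entropy principle} says that there is a function $S$ on the union of the simple systems such that, for states of equal content,
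\[
\mu\prec\nu\quad\hbox{if and only if}\quad S(\mu)\leq S(\nu).
\]
Here and below $s(\sum t_i[X_i])$ means $\sum t_is(X_i)$.

We quote two consequences of A1--A6 from \cite[Section II]{LY99}; proofs are also in \cite{LY02}. The first is the cancellation law: $\mu+\rho\prec\nu+\rho$ implies $\mu\prec\nu$. The second is that CH is equivalent to the entropy principle, and that $S$ is then unique up to a common positive factor and an additive constant for each simple system. The same holds for the measures on one system $\Gamma$, in which case we call the entropy $S_\Gamma$.

Let $W$ be the vector space of finitely supported signed measures with mass zero on every simple system. Let $C\subset W$ be the convex cone of differences $\nu-\mu$ with $\mu\prec\nu$ of equal content. By cancellation, two states of equal content satisfy $\mu\prec\nu$ if and only if $\nu-\mu\in C$. Thus CH says that $W=C\cup(-C)$.

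For a point $Z=(X_1,\dots,X_k)$ of a product of simple systems with fixed weights $t_i$, put $[Z]=\sum t_i[X_i]$, and write $Z\prec Z'$ for $[Z]\prec[Z']$. The weights are $1$ unless stated otherwise. The {\it forward sector} $A_Z$ is the set of points $Z'$ of the same product with $Z\prec Z'$. It is convex by A7. For $Z_\tau=(1-\tau)Z+\tau Z'$, A7 also gives $[Z_\tau]-[Z]-\tau([Z']-[Z])\in C$. Consequently
\begin{equation}\label{segment}
Z\pprec Z'\quad\hbox{implies}\quad Z\pprec Z_\tau\quad\hbox{for }0<\tau\leq1.
\end{equation}

A {\it window} $K$ is the union of finitely many compact convex polytopes $K_i$ with nonempty interior, lying in different simple systems. We write $K^\circ$ for its interior. Every finite set of states lies in the interior of some window. A {\it monotone on $K$} is a function $s:K\to\R$ such that $s(w)\geq0$ for every $w\in C$ supported in $K$. It is {\it strict} if $s(w)>0$ for every $w\in C\setminus(-C)$ supported in $K^\circ$. If two states of equal content supported in $K^\circ$ are comparable, a strict monotone decides their order.

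By A7 a monotone is concave on each $K_i$. We use standard facts about concave functions on open convex sets \cite[Sections 10, 23--25]{R}. Such a function is locally Lipschitz and almost everywhere differentiable. Its set of supergradients is nonempty, compact and upper semicontinuous in the point, and it is a single vector exactly at the points of differentiability. Supergradients along a line extend to full supergradients. A differentiable concave function is $C^1$.

\begin{prop}\label{rep}
Let $K$ be a window.
\begin{itemize}
\item[(1)] An element $w\in W$ supported in $K$ belongs to $C$ if and only if $s(w)\geq0$ for all monotones $s$ on $K$.
\item[(2)] There is a strict monotone on $K$.
\end{itemize}
\end{prop}

\begin{proof}
PART (1). Let $C_K$ consist of the elements of $C$ supported in $K$, and let $L=C_K-C_K$. We first find $e\in C_K$ such that, for every $v\in L$, one has $te-v\in C$ for all large $t$.

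Let $u_i$ be the uniform probability measure on the vertices of $K_i$, and $b_i$ its barycenter. Then $[b_i]-u_i\in C$ by A7. Suppose that $v=v^+-v^-$ is supported in $K_i$ and has zero mass and zero first moment. Writing each atom of $v^-$ as a convex combination of vertices, we get a positive measure $m$ on the vertices, with the mass and first moment of $v^-$, such that $v^--m\in C$. For small $\eps>0$, the measure $\rho=u_i-\eps m+\eps v^+$ is a probability measure with barycenter $b_i$. Hence
\[
[b_i]-u_i-\eps v=([b_i]-\rho)+\eps(v^--m)\in C.
\]
Let $L_0$ be the space of $v\in W$ supported in $K$ with zero first moment on each $K_i$. We have shown that $L_0\subset L$ and that $e_0=\sum_i([b_i]-u_i)$ has the required property for $v\in L_0$. Since $L/L_0$ has finite dimension, it is spanned by some $c_1,\dots,c_r\in C_K$. Take $e=e_0+c_1+\dots+c_r$.

Now let $w\notin C$. We need a linear functional that is nonnegative on $C_K$ and negative at $w$. Any such functional extends to all finitely supported measures on $K$, and so is given by a function on $K$. If $w\notin L$, take one that vanishes on $L$. If $w\in L$, we use $e$ as a meter, as in \cite{LY14}, and put
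\[
S_+(v)=\inf\{t\in\R\,:\,te-v\in C\},\qquad v\in L.
\]
We have $-e\notin C$, since otherwise $w=(te+w)-te\in C$ for large $t$. If $te-v$ and $t'e+v$ lie in $C$, it follows that $t+t'\geq0$. So $S_+$ is finite. It is sublinear, it is nonpositive on $-C_K$, and $S_+(-w)>0$ by A6. The Hahn--Banach theorem gives a linear $s\leq S_+$ with $s(-w)=S_+(-w)$, as required. The converse is the definition of a monotone.

PART (2). A concave function on a polytope is bounded. The monotones with $|s|\leq1$, restricted to $K^\circ$, form a subset of the separable metrizable space of continuous functions with locally uniform convergence. Choose a dense sequence $s_j$ among them. By (1), $\sum_j2^{-j}s_j$ is strict.
\end{proof}

Since monotones are continuous on $K^\circ$, part (1) shows that $A_X$ is relatively closed in $\Gamma$.

\section{A General Criterion for the Entropy Principle}

Let $\Omega$ be a simple system $\Gamma$ or a product $\Gamma\times\Gamma'$. For $Z\in\Omega$, the inward normals to the forward sector form the cone
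\[
N(Z)=\{\xi\,:\,\xi\cdot(Z'-Z)\geq0\ \hbox{ for all }Z'\in A_Z\}.
\]
We call $Z$ {\it regular} if $N(Z)$ is contained in a half-line issuing from the origin. A monotone $s$ is regarded as a function on $\Gamma\times\Gamma'$ by $s(X,Y)=s(X)+s(Y)$.

\begin{lem}\label{par}
Let $s,s'$ be monotones on $K$, and let $Z\in\Omega$ have its components in $K^\circ$. Every supergradient of $s$ at $Z$ lies in $N(Z)$. If the regular points are dense in $\Omega$ and $s,s'$ are differentiable at $Z$, then $\nabla s(Z)$ and $\nabla s'(Z)$ lie on a common half-line from the origin.
\end{lem}

\begin{proof}
Let $\xi$ be a supergradient and $Z'\in A_Z$. For small $\tau>0$ we have $0\leq s(Z_\tau)-s(Z)\leq\tau\,\xi\cdot(Z'-Z)$, so $\xi\in N(Z)$. For the second claim take regular points $Z_j\to Z$, and supergradients $\xi_j,\xi_j'$ of $s,s'$ there. They satisfy $\xi_j\cdot\xi_j'=|\xi_j||\xi_j'|$ and converge to the two gradients.
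\end{proof}

\begin{thm}\label{general}
Assume A1--A7. The entropy principle holds if and only if the regular points are dense in $\Gamma\times\Gamma'$ for all simple systems $\Gamma,\Gamma'$, equal or different.
\end{thm}

\begin{proof}
Suppose that the entropy $S$ exists. It is concave, and forward sectors are its upper level sets. If $S$ has a nonzero gradient at $Z$, then $N(Z)$ is the half-line through that gradient. If the gradient is zero, $Z$ belongs to the convex set of maximizers of $S$. Interior points of this set have $N(Z)=\{0\}$, and its boundary is a null set. So almost every point is regular.

Conversely, let $w\in W$ be supported in the interior of a window $K$. If all monotones are constant on each $K_i^\circ$, then $w\in C$. Otherwise fix a monotone $s$ that is not constant on some $K_j^\circ$, and let $s'$ be any monotone. Let $D\subset K^\circ$ be the set where both are differentiable, and choose $Y\in D$ with $\nabla s(Y)\neq0$. For every $X\in D$, Lemma \ref{par} gives
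\[
(\nabla s'(X),\nabla s'(Y))=\lambda\,(\nabla s(X),\nabla s(Y))
\]
with $\lambda\geq0$. The second component shows that $\lambda$ does not depend on $X$. The locally Lipschitz function $s'-\lambda s$ therefore has zero gradient almost everywhere, and is constant on each $K_i^\circ$. Thus $s'(w)=\lambda s(w)$. By Proposition \ref{rep}, $w\in C$ if $s(w)\geq0$, and $-w\in C$ if $s(w)\leq0$. This is CH.
\end{proof}

The hypothesis of Theorem \ref{general} concerns pairs of systems, and the energy coordinate plays no special role in it. The next two sections show that, with thermal contact available, it suffices to look at one system at a time.

\section{Comparability in a Simple System}

The axioms of \cite{LY99} for a simple system are the following. We divide S2 into three parts.
\begin{itemize}\it
\item (S1) For every $X\in\Gamma$ there is a $Y\in\Gamma$ with $X\pprec Y$.
\item (S2a) No supporting hyperplane of $A_X$ at $X$ is parallel to the $U$-axis.
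\item (S2b) The supporting hyperplane at $X$ is unique. Its normal is written $(1,P(X))$, and $P$ is the pressure.
\item (S2c) $P$ is locally Lipschitz continuous.
\item (S3) The boundary $\partial A_X$, taken relative to $\Gamma$, is connected.
\end{itemize}

Assume S1, and let $s$ be a strict monotone on $K$. By \eqref{segment}, every $X\in K^\circ$ has points $Y\in A_X$ arbitrarily near it with $s(Y)>s(X)$. Any supergradient $\xi$ at $X$ then satisfies $\xi\cdot(Y-X)>0$. So $\xi\in N(X)$ and $-\xi\notin N(X)$. In particular $X\in\partial A_X$, and $N(X)$ is neither $\{0\}$ nor a line. Hence, given S1, {\it a state is regular exactly when its supporting hyperplane is unique}.

\begin{thm}\label{simple}
Assume A1--A7, and let $\Gamma$ satisfy S1 and S3. The following are equivalent:
\begin{itemize}
\item[(1)] any two points of $\Gamma$ are comparable;
\item[(2)] almost every point of $\Gamma$ is regular;
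\item[(3)] the regular points are dense in $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (1), and let $s$ be strict on a window $K\subset\Gamma$. Then $A_X\cap K^\circ=\{s\geq s(X)\}\cap K^\circ$ for $X\in K^\circ$. Wherever $s$ is differentiable its gradient is nonzero, and $N(X)$ is the half-line through it. This gives (2), and (2) implies (3). Now assume (3).

\medskip
{\it STEP 1:} Let $s$ be strict on $K\subset\Gamma$. We show that each $X\in K^\circ$ has a neighborhood $O$ such that
\begin{equation}\label{local}
Z\prec Z'\quad\hbox{if and only if}\quad s(Z)\leq s(Z'),\qquad Z,Z'\in O.
\end{equation}
Choose $v$ with $X+v\in K^\circ$ and $s(X+v)>s(X)$. By continuity and concavity there is a $c>0$ such that $s(Z+\tau v)-s(Z)\geq c\tau$ for $Z$ near $X$ and $0\leq\tau\leq1$. Take linear coordinates $(\tau,y)$ whose first axis is parallel to $v$. Then $\Phi(\tau,y)=(s(\tau,y),y)$ is a bi-Lipschitz map of a neighborhood $O$ of $X$ onto a product $J\times B$ of an open interval and an open ball.

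Let $s'$ be any monotone on $K$. By Lemma \ref{par}, $\nabla s'=\lambda\nabla s$ almost everywhere, with a function $\lambda\geq0$. Bi-Lipschitz maps preserve null sets, so the chain rule shows that the locally Lipschitz function $s'\circ\Phi^{-1}$ has a gradient of the form $(\lambda,0)$ almost everywhere on $J\times B$. It is therefore a nondecreasing function of its first variable alone. Thus $s(Z)\leq s(Z')$ implies $s'(Z)\leq s'(Z')$ for all monotones $s'$, and Proposition \ref{rep} gives \eqref{local}.

\medskip
{\it STEP 2:} We show that every $Y\in\partial A_X$ satisfies $Y\sima X$. Take $s$ and $O$ as in Step 1 for the point $Y$. Since $A_X$ is closed, it contains $Y$, and hence all of $O\cap\{s\geq s(Y)\}$. If it contained a point of $O$ with a smaller value of $s$, then $Y$ would be an interior point by \eqref{local}. So $A_X\cap O=O\cap\{s\geq s(Y)\}$. The points of $\partial A_X\cap O$ therefore have $s=s(Y)$ and are equivalent to $Y$. The equivalence classes are thus relatively open in $\partial A_X$. By S3 there is only one, and it contains $X$.

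\medskip
{\it STEP 3:} Given $X,Y\in\Gamma$, take a strict $s$ on a window with both in its interior. Let $M$ maximize $s$ on the segment from $X$ to $Y$. By concavity, $s$ is nondecreasing from $X$ to $M$ and from $Y$ to $M$. Cover the segment by finitely many of the sets $O$. Then \eqref{local} gives $X\prec M$ and $Y\prec M$.

If $Y\notin A_X$, the segment from $M$ to $Y$ meets $\partial A_X$ in a point $Q$. We have $Q\sima X$ by Step 2, and $Q\in A_Y$ by convexity. Hence $Y\prec X$.
\end{proof}

\section{Entropy without the Zeroth Law}

We now state the thermal axioms of \cite{LY99}. Scaled copies of simple systems count as simple there, which accounts for the weights.
\begin{itemize}\it
\item (T1) For simple systems $\Gamma,\Gamma'$ and weights $t,t'>0$, the points
\[
\theta(X,Y)=(tU+t'U',\,tV,\,t'V'),\qquad X=(U,V)\in\Gamma,\ Y=(U',V')\in\Gamma',
\]
form a simple system $\Delta$, the thermal join, and $t[X]+t'[Y]\prec[\theta(X,Y)]$.
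\item (T2) Every point of $\Delta$ equals $\theta(X,Y)$ for some pair with $t[X]+t'[Y]\sima[\theta(X,Y)]$. If this equivalence holds with $t=t'=1$, we write $X\simt Y$ and speak of thermal equilibrium.
\item (T3) Zeroth law: $\simt$ is transitive.
\item (T4) For every $X\in\Gamma$ there are $X_0,X_1\in\Gamma$ with $X_0\simt X_1$ and $X_0\pprec X\pprec X_1$.
\item (T5) Every state of a simple system is in equilibrium with some state of any given simple system, and the work coordinates of the latter can be prescribed.
\end{itemize}
In this section and the next the {\it standing axioms} are
\[
\hbox{A1--A7,\quad S1,\quad S2a,\quad S3,\quad T1,\quad T2,\quad T4},
\]
for all simple systems, joins included. We do {\it not} assume S2b, S2c, T3 or T5.

A {\it vertical line} is the set of states with given work coordinates. For a concave function $s$, let $I_s(X)$ be the compact interval between its two one-sided derivatives with respect to $U$ at $X$.

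\begin{lem}\label{equil}
Let $s$ be strict on $K$ and let $X,Y\in K^\circ$. For any weights, $t[X]+t'[Y]\sima[\theta(X,Y)]$ if and only if $I_s(X)\cap I_s(Y)\neq\emptyset$. In particular this equivalence does not depend on the weights, and $X\simt X$.
\end{lem}

\begin{proof}
Put $Z=(X,Y)$. The pairs with the same image under $\theta$ form an open interval $\ell$ on a straight line. The two intervals $I_s$ meet exactly when $Z$ is a local maximum on $\ell$ of the concave function $ts(X)+t's(Y)$. By T1 and T2 there is a $Z^*\in\ell$ that is equivalent to $\theta(Z)$ and accessible from every point of $\ell$. If $Z\sima Z^*$, every point of $\ell$ precedes $Z$, so $Z$ is a local maximum. Otherwise $Z\pprec Z^*$, and by \eqref{segment} and strictness it is not.
\end{proof}

The main difficulty in doing without the zeroth law is that temperature may jump. Suppose that the measures on $\Gamma$ have an entropy $S_\Gamma$, and that $I(X):=I_{S_\Gamma}(X)\subset(0,\infty)$ for all $X$. We call $[p,q]$, with $0<p<q$, a {\it gap} if every $I(X)$ either contains $[p,q]$ or is disjoint from $(p,q)$, and the set
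\[
H=\{X\in\Gamma\,:\,I(X)\supset[p,q]\}
\]
is not empty.

\begin{lem}\label{gap}
For any gap, $H$ is locally the graph of a continuous function $U=u(V)$ over an open set of work coordinates. Moreover, $S_\Gamma$ is not locally constant on $H$.
\end{lem}

\begin{proof}
Write $S=S_\Gamma$. The complement of $H$ is the disjoint union of a cold and a hot part,
\[
\Gamma_{\rm c}=\{\min I>p\}=\{I\subset[q,\infty)\},\qquad
\Gamma_{\rm h}=\{\max I<q\}=\{I\subset(0,p]\}.
\]
Both are open by upper semicontinuity. On the vertical line through $X\in H$, concavity puts the points below $X$ in $\Gamma_{\rm c}$ and those above in $\Gamma_{\rm h}$. Nearby vertical lines meet both open sets close to $X$, so they meet $H$ close to $X$, and only once. This proves the first claim.

Suppose that $S$ is locally constant on $H$. Since $S$ is strictly increasing in $U$, near each $X\in H$ we have
\begin{equation}\label{sides}
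\Gamma_{\rm c}=\{S<S(X)\},\qquad H=\{S=S(X)\},\qquad\Gamma_{\rm h}=\{S>S(X)\}.
\end{equation}
So $H$ meets the level set $\{S=S(X)\}=\partial A_X$ in a relatively open and closed subset. By S3 it contains the whole level set.

Next, $S$ takes only one value on $H$. Suppose $X,X'\in H$ and $S(X)<S(X')$. Replace $X'$ by the first point of the segment from $X$ to $X'$ at which $S$ equals $S(X')$. This point is in $H$, and $S$ is now strictly increasing along the segment. By \eqref{sides} the segment leaves $X$ into $\Gamma_{\rm h}$, and it stays there until it next meets $H$. But by \eqref{sides} again it must arrive at that point from $\Gamma_{\rm c}$, a contradiction.

Hence $H=\{S=c\}$ for some $c$. Follow a segment from any $Z\notin H$ towards $H$, up to its first point in $H$. By \eqref{sides}, $Z\in\Gamma_{\rm c}$ if $S(Z)<c$, and $Z\in\Gamma_{\rm h}$ if $S(Z)>c$. Now T4, applied to a point of $H$, gives $X_0\in\Gamma_{\rm c}$ and $X_1\in\Gamma_{\rm h}$ with $X_0\simt X_1$. Their intervals are disjoint, which contradicts Lemma \ref{equil}.
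\end{proof}

\begin{thm}\label{main}
Under the standing axioms, the entropy principle holds if and only if the regular states are dense in every simple system. In particular it follows from S2b, without S2c, T3 or T5.
\end{thm}

\begin{proof}
Necessity is contained in Theorem \ref{simple}. Assume density. By Theorem \ref{simple} any two points of a thermal join are comparable. Together with Lemma \ref{equil} this gives:
\begin{itemize}
\item[($*$)] {\it If $X\simt Y$ and $X'\simt Y'$ are two pairs in $\Gamma\times\Gamma'$, then $t[X]+t'[Y]$ and $t[X']+t'[Y']$ are comparable for all $t,t'>0$.}
\end{itemize}

{\it STEP 1:} We construct $S_\Gamma$ for each $\Gamma$. The use of T4 in this step follows \cite[Section IV]{LY99}.

Given $X\in\Gamma$, take $X_0,X_1$ from T4, and a strict monotone $s$ on a window with all three points in its interior. For $Z$ in a neighborhood $O$ of $X$ we have $s(Z)=(1-t)s(X_0)+ts(X_1)$ with some $0<t<1$. Since $Z\simt Z$, ($*$) shows that $[Z]$ is comparable to $(1-t)[X_0]+t[X_1]$. The two states have the same value of $s$, so they are equivalent. Every $w\in W$ supported in $O$ therefore differs from a real multiple of $[X_1]-[X_0]$ by an element of $C\cap(-C)$. Hence $w\in C\cup(-C)$.

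Now let $K\subset\Gamma$ be any window, with $s$ strict and $s'$ an arbitrary monotone. Near each point of $K^\circ$, the comparability just proved shows that $s(w)=0$ implies $w\in C\cap(-C)$, and so $s'(w)=0$. Thus $s'=\lambda s+b$ locally, with $\lambda\geq0$. Since $s$ is nowhere locally constant, $\lambda$ and $b$ are uniquely determined. They are then locally constant, and so constant on $K^\circ$. By Proposition \ref{rep}, CH holds for the measures on $\Gamma$, and $S_\Gamma$ exists.

\medskip
{\it STEP 2:} We record two consequences. First, on $K^\circ\cap\Gamma$ any monotone on any window has the form $aS_\Gamma+b$ with $a\geq0$, because it vanishes on each $w\in W$ supported there with $S_\Gamma(w)=0$. For a strict monotone $a>0$.

Second, the supergradients of $S_\Gamma$ are nonzero and lie in $N(X)$, so $0\notin I(X)$ by S2a. By upper semicontinuity the sign of $I(X)$ is constant on $\Gamma$. Any two systems have a pair of states in equilibrium by T2, so by Lemma \ref{equil} the sign is the same for all systems. Reversing the sign of all energies if necessary, we have $I(X)\subset(0,\infty)$ everywhere.

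\medskip
{\it STEP 3:} Let $\Gamma\neq\Gamma'$, with entropies $S$ and $S'$. Suppose that CH fails for the measures on $\Gamma\cup\Gamma'$. We show that the criterion for equilibrium then holds with a whole interval of relative entropy units.

By Proposition \ref{rep} and Step 2, some window $K$ carries a strict monotone $(aS,a'S')$ and a monotone $(bS,b'S')$ with $(b,b')$ not proportional to $(a,a')$. These formulas hold on $K^\circ$, up to additive constants. Adding positive multiples of the second monotone to the first, we find an open interval $\Lambda\subset(0,\infty)$ such that $(S,\lambda S')$ agrees on $K^\circ$ with a strict monotone for each $\lambda\in\Lambda$.

Any $w\in W$ on $\Gamma\cup\Gamma'$ has the same values of $S$ and of $S'$ as some $\tilde w\in W$ supported in $K^\circ$, and then $w-\tilde w\in C\cap(-C)$. So $(S,\lambda S')$ is a strict monotone on every window in $\Gamma\cup\Gamma'$. By Lemma \ref{equil}, for {\it each} $\lambda\in\Lambda$ and all $X\in\Gamma$, $Y\in\Gamma'$,
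\begin{equation}\label{many}
X\simt Y\quad\hbox{if and only if}\quad I(X)\cap\lambda I(Y)\neq\emptyset.
\end{equation}

{\it STEP 4:} We derive a contradiction. Fix a vertical line in each system. As the total energy varies, T2 provides uncountably many equilibrium pairs on these lines, while each entropy has only countably many kinks on its line. So in some equilibrium pair one of the two intervals is a single point. Interchanging the systems if necessary, we have $X\in\Gamma$ with $I(X)=\{\beta\}$, in equilibrium with some state of $\Gamma'$.

Let $J=\{\beta/\lambda:\lambda\in\Lambda\}$, an open interval. By \eqref{many}, $I(Y)$ contains $J$ if $X\simt Y$, and is disjoint from $J$ otherwise. Any $[p,q]\subset J$ with $p<q$ is therefore a gap of $\Gamma'$, with $H=\{Y\in\Gamma':X\simt Y\}$.

Fix $\lambda\in\Lambda$ and $Y\in H$. The open interval $\lambda J$ contains $\beta$, so it contains $I(X')$ for all $X'$ near $X$. By \eqref{many}, such $X'$ are in equilibrium with every point of $H$. For $Y'\in H$ close to $Y$ we can choose such an $X'$, on the vertical line through $X$, with
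\begin{equation}\label{balance}
S(X')+\lambda S'(Y')=S(X)+\lambda S'(Y),
\end{equation}
because $S$ is continuous and strictly increasing on that line. The pairs $(X,Y)$ and $(X',Y')$ are comparable by ($*$). By \eqref{balance} and strictness they are equivalent. But then \eqref{balance} holds for every $\lambda\in\Lambda$, which forces $S'(Y')=S'(Y)$. So $S'$ is locally constant on $H$, contrary to Lemma \ref{gap}.

\medskip
{\it STEP 5:} We now know CH for any two systems. Let $K$ be an arbitrary window, with $s$ strict and $s'$ a monotone. By Step 2, $s'=\lambda_is+b_i$ on $K_i^\circ$, with $\lambda_i\geq0$. For $i\neq j$, choose $w_i,w_j\in W$ supported in $K_i^\circ,K_j^\circ$ with $s(w_i)=s(w_j)=1$. By CH for the two systems and strictness, $w_i-w_j\in C\cap(-C)$. Hence $\lambda_i=\lambda_j$. Proposition \ref{rep} now gives CH in general.
\end{proof}

\section{Temperature and the Role of the Zeroth Law}

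Let $S$ be the entropy of Theorem \ref{main}, with the sign convention of Step 2. By Lemma \ref{equil}, two states are in thermal equilibrium exactly when their intervals $I_S$ overlap. It remains to ask when these intervals are points.

\begin{thm}\label{temp}
Assume the standing axioms and S2b. The zeroth law holds if and only if $S$ is continuously differentiable on every simple system. In that case
\[
dS=\frac1T\,(dU+P\cdot dV)
\]
with continuous $T>0$ and continuous $P$, and $X\simt Y$ if and only if $T(X)=T(Y)$.
\end{thm}

\begin{proof}
If $S$ is $C^1$, the formula follows from Lemma \ref{par}, and the statement about $T$ from Lemma \ref{equil}. The zeroth law is then immediate. Conversely, assume T3, and suppose that $I(X)=[a,b]$ with $a<b$ for some $X\in\Gamma$.

\medskip
{\it STEP 1:} There is a gap. By T3, all states of $\Gamma$ whose intervals meet $[a,b]$ are in equilibrium with one another. Their intervals intersect pairwise, so they have a common point $c\in[a,b]$. Let $[p,q]$ be $[a,c]$ if $a<c$, and $[c,b]$ otherwise. No $I(Y)$ can be a single point of $(p,q)$, since it would have to contain $c$. The endpoints of any $I(Y)$ are limits of one-point intervals on the same vertical line, so they do not lie in $(p,q)$ either. Hence $[p,q]$ is a gap.

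\medskip
{\it STEP 2:} The entropy is locally constant on $H$. By Lemma \ref{gap}, $H$ is locally a graph $U=u(V)$ over a ball. For $p<m<q$ the function
\[
\Psi_m(V)=\max_U\,\{S(U,V)-mU\}=S(u(V),V)-m\,u(V)
\]
is concave on this ball. If $\eta$ is a supergradient of $\Psi_m$ at $V$, then $(m,\eta)$ is a supergradient of $S$ at $(u(V),V)$. By Lemma \ref{par} and S2b, $\eta=mP(u(V),V)$. So $\Psi_m/m$ is differentiable, and its gradient does not depend on $m$. For $m\neq m'$ in $(p,q)$, the function
\[
\frac{\Psi_m(V)}m-\frac{\Psi_{m'}(V)}{m'}=\Big(\frac1m-\frac1{m'}\Big)S(u(V),V)
\]
is therefore constant. This contradicts Lemma \ref{gap}.

\medskip
{\it STEP 3:} Every $I(X)$ is thus a single point. The supergradients of $S$ at $X$ are multiples of $(1,P(X))$ with this first component, so there is only one. Hence $S$ is differentiable, and therefore $C^1$.
\end{proof}

\noindent{\bf Remarks.}

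1. Theorems \ref{main} and \ref{temp} give the existence, uniqueness and differentiability of entropy, and the absolute temperature, from the axioms of \cite{LY99} with S2c and T5 deleted. No continuity of $P$ is assumed in their place.

2. The equation $dU=-P\cdot dV$ now has at most one solution with a given initial value along any smooth path of work coordinates. Indeed, $S$ is constant along a solution and strictly increasing in $U$. The uniqueness that S2c was meant to supply is thus a consequence of the other axioms.

\section{Examples}

All three examples use the same construction. There are one or two substances, each with state space $(0,\infty)^2$ for a unit amount. The simple systems are their iterated thermal joins, with states $(U,V_1,\dots,V_k)\in(0,\infty)^{1+k}$ for amounts $t_1,\dots,t_k$. A concave function $\sigma$ given on the substances is extended to joins by
\[
\sigma(U,V_1,\dots,V_k)=\max_{U_1+\dots+U_k=U}\ \sum_it_i\,\sigma(U_i/t_i,V_i/t_i).
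\]
Given a finite set $\Sigma$ of such functions, declare $\mu\prec\nu$ when the amounts of each substance agree and $\sigma(\mu)\leq\sigma(\nu)$ for all $\sigma\in\Sigma$.

In each example, $\sigma$ is strictly concave in $U$ and increases from $-\infty$ to $\infty$ on every vertical line. The maximum is attained at a unique splitting, which is the same for all $\sigma\in\Sigma$. This gives A1--A7, S1, T1 and T2. The boundary $\partial A_X$ is the graph of a continuous function on $(0,\infty)^k$, which gives S3. The cone $N(X)$ is generated by the supergradients of the $\sigma$'s, which gives S2a. Finally, T4 is obtained by making all $V_i$ small, or all large, at a fixed temperature.

\medskip
1. {\it Density of regular states is not automatic.} Let $\Sigma$ consist of $\log U+\log V$ and $\log U+2\log V$. Equilibrium means equal energy per unit amount, so T3 and T5 hold. The pressure is $U/V$ on expansion and $2U/V$ on compression. No state is regular, and $(1,1)$ and $(3,\frac12)$ are not comparable.

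\medskip
2. {\it The zeroth law does not follow from the other fourteen axioms.} Let $\Sigma$ consist of the single function $\sigma=\min\{\log UV,\,2\log UV\}$. (That entropy may have kinks in the absence of T3 is noted in \cite{LY02}.) At inverse temperature $1/T$ the $i$th part of a join has energy
\[
U_i(T,V)=t_i\operatorname{median}\{T,\ t_i/V_i,\ 2T\}.
\]
Every $T>0$ occurs on every vertical line, so T5 holds. All supergradients are multiples of $(1,U_1/V_1,\dots,U_k/V_k)$, so S2b holds. The $U_i$ are nondecreasing in $T$ and locally Lipschitz in $V$, uniformly in $T$. For two states with total energies $U,U'$ it follows that
\[
\sum_i|U_i(T',V')-U_i(T,V)|\leq|U'-U|+2\sum_i|U_i(T,V')-U_i(T,V)|,
\]
which gives S2c. But the states $(1,2)$, $(1,1)$ and $(1,\frac12)$ have the intervals $\{1\}$, $[1,2]$ and $\{2\}$. So T3 fails, although the entropy principle holds.

\medskip
3. {\it S2c and T5 do not follow from the remaining axioms.} Take two substances, and let $\Sigma$ consist of the one function that equals $\log U+\phi(V)$ on the first and $U+\log U+\phi(V)$ on the second. Here $\phi'$ is continuous, positive and decreasing, equals $1/V$ outside a compact subinterval of $(0,\infty)$, and is not locally Lipschitz. Then S2b and T3 hold and S2c fails. The first substance attains all positive temperatures and the second only those below $1$, so T5 fails too.

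\section{Conclusions}

We have asked which assumptions the comparability of states really requires. With only the general axioms and convexity, entropy exists exactly when pairs of systems are regular on a dense set. With the standing axioms on simple systems and thermal contact, it exists exactly when each simple system has a single-valued pressure on a dense set. The Lipschitz condition and the universal temperature range are needed neither for entropy nor for temperature. The zeroth law is not needed for entropy. When the pressure is single valued everywhere, its exact content is that temperature is single valued too.

Transversality, T4, cannot simply be omitted from Theorem \ref{main}, as an example in \cite[Section 4]{Y22} shows. The connectedness axiom S3 is absent from Theorem \ref{general} but is used in Theorems \ref{simple}--\ref{temp}. We have not determined whether it can be removed from Theorem \ref{main}.

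\end{document}
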